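\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\far}{^{\geq\frac\pi2}}

\begin{document}

\begin{center}
{\large\bf A short proof of the Su--Sun--Wang theorem\\
on $\frac\pi2$-separated subsets of Alexandrov spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.} Su, Sun and Wang proved that an $n$-dimensional Alexandrov space with curvature $\geq1$ contains at most $\lfloor 3(n+1)/2\rfloor$ points with mutual distances in $[\frac\pi2,\pi)$, and they described the extremal spaces by joins of circles. We give a short proof of the whole theorem, including the even-dimensional and boundary cases. A noncontracting map to the unit sphere, corrected by midpoints, reduces the bound to linear algebra. The same computation finds the circles.

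\setcounter{section}{-1}
\section{Introduction}

An $n$-dimensional Alexandrov space with curvature $\geq1$ contains at most $n+2$ points with mutual distances $>\frac\pi2$, and at most $2n+2$ points with mutual distances $\geq\frac\pi2$. For the unit sphere these bounds are classical ([R]). For Alexandrov spaces they belong to the theory of packing radii (cf.\ [GM], [GW]). Su, Sun and Wang ([SSW]) solved the intermediate problem, in which the distance $\frac\pi2$ is allowed and the distance $\pi$ is not.

Let $\A^n(1)$ be the class of complete $n$-dimensional Alexandrov spaces with curvature $\geq1$. We prove the following theorem, for which we keep the label used in [SSW]. (The separate problem in [SSW] on spaces of diameter $\leq\frac\pi2$ is not considered here.)

\begin{thmB}
Let $M\in\A^n(1)$, and suppose that $Q=\{q_1,\dots,q_k\}\subset M$ satisfies $\frac\pi2\leq|q_iq_j|<\pi$ for $i\neq j$. Then $k\leq3l$ if $n=2l-1$, and $k\leq 3l+1$ if $n=2l$. When the bound is attained, the following hold after renumbering $Q$.
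\begin{itemize}
\item[\rm(i)] If $n=2l-1$, then $M$ is isometric to $S_1*\cdots*S_l$.
\item[\rm(ii)] If $n=2l$ and $\partial M=\emptyset$, then either $M$ is isometric to $S_1*\cdots*S_{l-1}*N$ with $N\in\A^2(1)$, or $\{q_{3l+1}\}*S_1*\cdots*S_l$ embeds isometrically in $M$.
\item[\rm(iii)] If $n=2l$ and $\partial M\neq\emptyset$, then $M$ is isometric to $\{q_{3l+1}\}*S_1*\cdots*S_l$.
\end{itemize}
Here $S_j$ is a circle with length in $[\frac{3\pi}2,2\pi]$ that contains $q_{3j-2},q_{3j-1},q_{3j}$.
\end{thmB}

Throughout we write
\[
\ip xy=\cos|xy|.
\]
On the unit sphere $\mathbb S^n\subset\mathbb R^{n+1}$ this is the Euclidean inner product, for which we use the same symbol. The join $X*Y$ consists of the points $[x,y,t]$ with $x\in X$, $y\in Y$ and $0\leq t\leq\frac\pi2$, where
\[
\ip{[x,y,t]}{[x',y',t']}=\cos t\cos t'\,\ip x{x'}+\sin t\sin t'\,\ip y{y'}
\]
and points at distance zero are identified.

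The only earlier proof of Theorem B that we know is the original one. It passes to spaces of directions, where the hypothesis $|q_iq_j|<\pi$ may be lost, and analyzes the opposite directions that appear. This requires separate arguments in low dimensions, several nested cases, and three quoted results on $\frac\pi2$-apart convex sets ([SSW, Lemmas 2.3, 2.5 and Proposition 2.8]). We instead map $M$ to $\mathbb S^n$ and remove all opposite pairs at once, by a small perturbation toward the images of their midpoints. The bound is then the dimension count (\ref{count}), and its equality case produces the circles. This reduction is what is new here.

The other ingredients are known. The noncontracting map comes from [BGP] (see [BBI, Proposition 10.6.10]). The orthogonal decomposition of vectors with nonpositive inner products is classical (cf.\ [K], and [H, \S2.6] for the argument we use). Dual convex sets are used as in [GG]. Lemma \ref{join}, which fills in a join, is [SSW, Lemma 2.11 and Remark A.1], and much more general results are in [RW]. We prove all of these in the form needed.

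\medskip

We close the introduction with the foundational facts that we assume ([BGP], [BBI]). A geodesic $[xy]$ is a shortest path, and $\uparrow_x^y$ is its direction in the space of directions $\Sigma_xM\in\A^{n-1}(1)$.

\begin{theorem}[Toponogov comparison]
Let $M\in\A^n(1)$. For any geodesics $[px]$ and $[py]$,
\begin{equation}\label{hinge}
\ip xy\geq\cos|px|\cos|py|+\sin|px|\sin|py|\,\ip{\uparrow_p^x}{\uparrow_p^y}.
\end{equation}
If $z\in[xy]$ and $0<|xy|<\pi$, then for every $w\in M$,
\begin{equation}\label{side}
\ip wz\leq\frac{\sin|zy|}{\sin|xy|}\ip wx+\frac{\sin|xz|}{\sin|xy|}\ip wy.
\end{equation}
\end{theorem}

Moreover, $M$ is compact and has Hausdorff dimension $n$. Its triangles have perimeter $\leq2\pi$, and its geodesics do not branch. The \emph{regular} points, where $\Sigma_xM=\mathbb S^{n-1}$, are dense. The first variation formula says that, along a geodesic leaving $x\neq y$ in the direction $\xi$, the distance to $y$ has initial derivative $-\cos\alpha$, where $\alpha$ is the least angle between $\xi$ and a geodesic $[xy]$.

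A space in $\A^1(1)$ is an arc of length $\leq\pi$ or a circle of length $\leq2\pi$. A space in $\A^0(1)$ is one point (counted as having boundary) or two points at distance $\pi$ (having none). For $n\geq1$, $x\in\partial M$ means that $\Sigma_xM$ has boundary. The join of spaces in $\A^m(1)$ and $\A^{m'}(1)$ lies in $\A^{m+m'+1}(1)$, and it has no boundary if neither factor has.

Section 1 proves the estimate and Section 2 the classification. The Appendix proves the two known lemmas stated in Section 2.

\section{Proof of the estimate in Theorem B}

\subsection{Preparations}

Call a nonempty closed set $Z\subset M$ \emph{convex} if any two of its points are joined by a geodesic in $Z$, or if $Z$ consists of two points at distance $\pi$. Then $Z\in\A^m(1)$ for some $m$, and for $m\geq1$ each $\Sigma_zZ$ is convex in $\Sigma_zM$. For $A\subset M$ put
\[
A\far=\{x\in M:\ \ip xa\leq0\text{ for all }a\in A\}.
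\]
By (\ref{side}), this set contains every geodesic of length $<\pi$ between two of its points. If it contains $x,y$ with $|xy|=\pi$ and a third point $z$, then the perimeter bound shows that $[xz]\cup[zy]$ is a geodesic, which lies in the set. So $A\far$ is convex whenever it is nonempty.

\begin{lemma}\label{map}
For $M\in\A^n(1)$ there is a map $\phi:M\to\mathbb S^n$ with
\[
\ip{\phi(x)}{\phi(y)}\leq\ip xy\qquad\text{for all }x,y\in M.
\]
If $\partial M\neq\emptyset$, then $\phi$ can be chosen with image in a closed hemisphere.
\end{lemma}

\begin{proof}
The case $n=0$ is clear. For $n\geq1$ pick $p\in M$, on the boundary if there is one, and take $\psi:\Sigma_pM\to\mathbb S^{n-1}$ by induction. Choose a geodesic $[px]$ for each $x\neq p$, and set
\[
\phi(p)=(1,0),\qquad \phi(x)=\big(\cos|px|,\ \sin|px|\,\psi(\uparrow_p^x)\big).
\]
The inequality follows from (\ref{hinge}). If $\psi$ maps into a hemisphere, so does $\phi$.
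\end{proof}

The map $\phi$ need not be continuous, but it is injective and its inverse is $1$-Lipschitz. Hence, for a convex set $Z$ and a linear subspace $V$,
\begin{equation}\label{dim}
\phi(Z)\subset V\quad\Longrightarrow\quad\dim Z\leq\dim V-1.
\end{equation}

\subsection{Estimating $k$}

Fix $\phi$ as in Lemma \ref{map}, with image in a hemisphere if $\partial M\neq\emptyset$. Call $q,r\in Q$ \emph{partners} if $\phi(q)=-\phi(r)$. Each point has at most one partner. For partners $q,r$, let $m_q=m_r$ be the midpoint of a geodesic $[qr]$. If $q$ has no partner, let $m_q=q$. Define
\[
v_q=\phi(q)+\varepsilon\,\phi(m_q)\in\mathbb R^{n+1}.
\]

\begin{lemma}
For small $\varepsilon>0$, the vectors $v_q$ are nonzero and pairwise linearly independent, and $\ip{v_q}{v_r}\leq0$ for $q\neq r$, with strict inequality for partners.
\end{lemma}

\begin{proof}
For partners, $\ip{v_q}{v_r}=\varepsilon^2-1<0$. Also $v_q,v_r$ have the same span as $\phi(q),\phi(m_q)$, and $\phi(m_q)\neq\pm\phi(q)$ because $\phi$ is injective.

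If $q\neq r$ are not partners, then $\phi(q)\neq\pm\phi(r)$, so $v_q,v_r$ are independent for small $\varepsilon$. Since all distances in $Q$ are $<\pi$, two applications of (\ref{side}) give $r,m_r\in\{q,m_q\}\far$. Thus all four terms in the expansion of $\ip{v_q}{v_r}$ are $\leq0$.
\end{proof}

Fix such an $\varepsilon$. Join $q,r\in Q$ by an edge if $\ip{v_q}{v_r}<0$, and call the components of this graph \emph{blocks}. Partners lie in the same block. The spaces $V_B=\operatorname{span}\{v_q:q\in B\}$ of distinct blocks $B$ are orthogonal. Call a block \emph{dependent} or \emph{independent} according as its vectors are.

Let $\sum_{q\in B}c_qv_q=0$ be a nontrivial relation in a block $B$. Then
\[
\Big\|\sum|c_q|v_q\Big\|^2\leq\Big\|\sum c_qv_q\Big\|^2=0 .
\]
If $c_r=0$, the inner product of $\sum|c_q|v_q=0$ with $v_r$ shows that $c_q=0$ for every neighbor $q$ of $r$. Since $B$ is connected, no coefficient can vanish. So a dependent block has a relation with all coefficients positive, and it has $\dim V_B=|B|-1$. By pairwise independence it also has $|B|\geq3$. Therefore every term on the right of
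\begin{equation}\label{count}
3(n+1)-2k=3\Big(n+1-\sum_B\dim V_B\Big)+\sum_{B\text{ indep.}}|B|+\sum_{B\text{ dep.}}(|B|-3)
\end{equation}
is nonnegative. Thus $2k\leq3(n+1)$, which is the estimate in Theorem B.\qed

\begin{remark}
If also $|q_1q_i|>\frac\pi2$ for $2\leq i\leq h$, then $q_1,\dots,q_h$ lie in one block, and (\ref{count}) gives $2k\leq3n+6-h$. This yields the refined bounds on $k$ in [SSW, Theorem 2.1].
\end{remark}

\section{Proof of the classification in Theorem B}

From now on $k$ attains the bound. The left side of (\ref{count}) is then $0$ for odd $n$ and $1$ for even $n$. Consequently:

\begin{quote}\it
$\mathbb R^{n+1}=\bigoplus_BV_B$, and all blocks are dependent triples, except that for even $n$ one block is a single point or a dependent quadruple.
\end{quote}

Note also that a convex set of dimension $\leq1$ containing three points of $Q$ is a circle of length $\geq\frac{3\pi}2$. Indeed, on an arc the two outer points would be at distance $\geq\pi$.

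\subsection{Finding a circle}

\begin{prop}\label{circle}
{\rm(i)} If $\partial M\neq\emptyset$, there is $p\in Q$ with $|px|\leq\frac\pi2$ for all $x\in M$.

{\rm(ii)} Suppose that $n\geq3$, or that $n=2$ and $\partial M\neq\emptyset$. Then three points of $Q$ lie on a convex circle $S$ of length $\geq\frac{3\pi}2$, the others lie in a connected convex set $X$ of dimension $n-2$, and $|xs|=\frac\pi2$ for all $x\in X$ and $s\in S$.
\end{prop}

\begin{proof}
(i) Let $u$ be the center of a hemisphere containing $\phi(M)$. Then $\ip u{v_q}\geq0$ for all $q$, so the positive relation of a dependent block $B$ forces $u\perp V_B$. Hence there is a one-point block $\{p\}$. As $p$ has no partner, $V_{\{p\}}=\mathbb R\phi(p)$, and so $u=\phi(p)$. Now $\ip px\geq\ip u{\phi(x)}\geq0$ for all $x$.

(ii) For each block $B$ put
\[
X_B=B\far\supset Q\setminus B,\qquad S_B=(X_B)\far\supset B.
\]
For $x\in X_B$ and $q\in B$ we have $\ip x{m_q}\leq0$ by (\ref{side}), and thus $\ip{\phi(x)}{v_q}\leq0$. The positive relation again gives
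\begin{equation}\label{perp}
\phi(X_B)\perp V_B\qquad\text{if $B$ is dependent.}
\end{equation}
For distinct blocks $T,B$ we have $B\subset X_T$, and hence
\begin{equation}\label{incl}
S_T\subset X_B.
\end{equation}

\noindent{\bf Claim}: {\it Some block $T$ of three points satisfies $\phi(S_T)\subset V_T$.}

If there is no one-point block, then $\partial M=\emptyset$ by the proof of (i), so $n\geq3$ and there is a triple. By (\ref{perp}) and (\ref{incl}), any triple will do.

Suppose that $\{p\}$ is a block. By (\ref{perp}) and (\ref{incl}), for every triple $T$ and $s\in S_T$,
\[
\phi(s)\in V_T-a(s)\phi(p),\qquad\text{where } a(s)=-\ip{\phi(s)}{\phi(p)}\geq0.
\]
If $\partial M\neq\emptyset$, then $a(s)=0$ because $\phi(p)=u$, and again any triple will do. Otherwise $n\geq4$, and there are two triples $T,T'$. For all $s\in S_T$ and $s'\in S_{T'}$, (\ref{incl}) gives
\[
0\geq\ip s{s'}\geq\ip{\phi(s)}{\phi(s')}=a(s)a(s').
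\]
So $a$ vanishes identically on $S_T$ or on $S_{T'}$. This proves the claim.

\smallskip

Let $S=S_T$ and $X=X_T$, so that $\phi(S)\subset V_T$ and $\phi(X)\subset V_T^\perp$. For $x\in X$ and $s\in S$ we get $0\geq\ip xs\geq\ip{\phi(x)}{\phi(s)}=0$. By (\ref{dim}), $\dim S\leq1$ and $\dim X\leq n-2$. Since $T\subset S$, the set $S$ is a circle of length $\geq\frac{3\pi}2$. Since $X$ contains $k-3$ points of $Q$, the estimate of Section 1 forces $\dim X=n-2$. Finally, $X$ is connected: this is automatic if $n\geq3$, and if $n=2$ then $X=\{p\}$ by (i).
\end{proof}

\subsection{Completing the classification}

The next two lemmas do not involve $Q$. They are proved in the Appendix.

\begin{lemma}\label{join}
Let $M\in\A^n(1)$ contain a convex circle $S$ of length $L>\pi$ and a connected convex set $X$ of dimension $n-2$, with $|xs|=\frac\pi2$ for all $x\in X$ and $s\in S$. Then the inclusions of $X$ and $S$ extend to an isometric embedding $X*S\to M$.
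\end{lemma}

\begin{lemma}\label{onto}
If $Z$ is convex in $M\in\A^n(1)$, $\dim Z=n$ and $\partial Z=\emptyset$, then $Z=M$.
\end{lemma}

\begin{proof}[Proof of {\rm(i)--(iii)} in Theorem B]
We first show by induction that, after renumbering $Q$, the space $M$ contains an $n$-dimensional convex set $J$ of one of the forms
\[
S_1*\cdots*S_l,\qquad S_1*\cdots*S_{l-1}*N,\qquad\{q_{3l+1}\}*S_1*\cdots*S_l,
\]
where the $S_j$ are as in the theorem and $N\in\A^2(1)$ has no boundary. If $n=0$, take $J=\{q_1\}$. If $n=1$, or if $n=2$ and $\partial M=\emptyset$, take $J=M$. In all other cases Proposition \ref{circle} provides $S$ and $X$. The remaining $k-3$ points attain the bound in $X$, so $X$ contains such a join $J'$. By Lemma \ref{join} we can take $J=J'*S$.

If $J$ has one of the first two forms, then it has no boundary, and $M=J$ by Lemma \ref{onto}. This proves (i) and (ii).

If $\partial M\neq\emptyset$, then $J$ must therefore have the third form. Take $p$ from Proposition \ref{circle}(i). It cannot lie on a convex circle of length $\geq\frac{3\pi}2$, so $p=q_{3l+1}$. The space $\Sigma_pJ=S_1*\cdots*S_l$ has no boundary, so it equals $\Sigma_pM$ by Lemma \ref{onto}. Thus every geodesic from $p$ has the same direction as a geodesic of length $\frac\pi2$ in $J$. Its own length is $\leq\frac\pi2$, so it lies in $J$. Hence $M=J$, which proves (iii).
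\end{proof}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{proof}[\bf Proof of Lemma \ref{join}]
Let $X_0$ be the dense set of regular points of $X$. (If $X$ is a point $x$, put $X_0=X$ and $\Sigma_xX=\emptyset$.) Step 1 is the part of Toponogov rigidity ([GM]) that we need. Step 2 follows the idea of [SSW] and [RW] of lifting $S$ to the normal directions of $X$.

\medskip\noindent{\bf Step 1}: {\it Let $(Z,Y)$ be $(X,S)$ or $(S,X)$. Let $z$ be a regular point of $Z$, let $y\in Y$, and fix a geodesic $[yz]$. Then $\uparrow_z^y$ is at distance $\frac\pi2$ from every point of $\Sigma_zZ$, and for each $z'\in Z$ some geodesic $[yz']$ makes the angle $|zz'|$ with $[yz]$.}

The distance to $y$ is constant on $Z$, so the first variation formula gives $\uparrow_z^y\in(\Sigma_zZ)\far$. Every point of the sphere $\Sigma_zZ$ has an antipode, so the perimeter bound in $\Sigma_zM$ gives the first assertion. Now let $z'\neq z$, and let $w_t\in[yz]$ have $|yw_t|=t$. Applying (\ref{hinge}) at $z$ yields
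\[
\ip{w_t}{z'}\geq\sin t\,\ip z{z'}.
\]
Both sides vanish at $t=0$. Differentiating there by the first variation formula, we find a geodesic $[yz']$ with $\ip{\uparrow_y^z}{\uparrow_y^{z'}}\geq\ip z{z'}$. The reverse inequality is (\ref{hinge}) at $y$.

\medskip\noindent{\bf Step 2}: {\it The geodesic from $x\in X_0$ to $s\in S$ is unique.}

By Step 1, all directions from $x$ to $S$ lie in the convex set $\nu=(\Sigma_xX)\far\subset\Sigma_xM$. Take $\psi:\Sigma_xM\to\mathbb S^{n-1}$ from Lemma \ref{map}. It sends the coordinate pairs $\pm e_1,\dots,\pm e_{n-2}$ of $\Sigma_xX=\mathbb S^{n-3}$ to antipodal pairs, which are therefore orthogonal to each other and to $\psi(\nu)$. So $\dim\nu\leq1$ by (\ref{dim}). Being infinite, $\nu$ is an arc or a circle.

Let $\xi$ be a direction from $x$ to $s$, and let $0<t<\frac L2$. By Step 1, the two points of $S$ at distance $t$ from $s$ give two distinct points of $\nu$ at distance $t$ from $\xi$. An arc or a circle has no further such points. Hence every $\zeta\in\nu$ with $0<|\xi\zeta|<\frac L2$ is the direction to a point $s_\zeta\in S$ with $|ss_\zeta|=|\xi\zeta|$. As geodesics do not branch, $s_\zeta$ depends only on $\zeta$.

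Suppose that $\eta\neq\xi$ is another direction from $x$ to $s$. Take $\zeta\in[\xi\eta]\subset\nu$ close to the midpoint but different from it. Since $|\xi\eta|\leq\pi<L$, both $|\xi\zeta|$ and $|\eta\zeta|$ are $<\frac L2$. Then $|\xi\zeta|=|ss_\zeta|=|\eta\zeta|$, a contradiction.

\medskip\noindent{\bf Step 3}: {\it The map $F:X_0*S\to M$ that sends $[x,s,t]$ to the point of $[xs]$ at distance $t$ from $x$ preserves distances.}

Let $a=[x,s,t]$ and $b=[x',s',t']$. Applying (\ref{side}) to $[xs]$ and then to $[x's']$ gives
\begin{equation}\label{F}
\ip{Fa}{Fb}\leq\cos t\cos t'\,\ip x{x'}+\sin t\sin t'\,\ip s{s'}=\ip ab.
\end{equation}
If $x=x'$, then by Steps 1 and 2 the two geodesics meet at $x$ in the angle $|ss'|$, so (\ref{hinge}) gives equality in (\ref{F}). In the same way equality holds if $s=s'$.

In particular, $F$ is isometric on $\{x'\}*S$. In the general case we may therefore assume, by continuity in $b$, that $0<t'<\frac\pi2$ and $0<|ss'|<\frac L2$. Extend $[s's]\subset S$ beyond $s$ to a geodesic $[s's'']$ of length $<\frac L2$, and regard $\{x,x'\}*[s's'']$ as a subset of $\mathbb S^1*\mathbb S^1=\mathbb S^3$. In the spherical triangle $\{x'\}*[s's'']$, the geodesic $[bs'']$ crosses $[x's]$ at a point $c=\lambda b+\mu s''$, where $\lambda,\mu>0$ are the coefficients in (\ref{side}). The map $F$ is isometric on $[bs'']$, and equality holds in (\ref{F}) for the pair $a,c$. So by (\ref{side}) and (\ref{F}),
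\begin{align*}
\ip ac=\ip{Fa}{Fc}&\leq\lambda\ip{Fa}{Fb}+\mu\ip{Fa}{Fs''}\\
&\leq\lambda\ip ab+\mu\ip a{s''}=\ip ac.
\end{align*}
This forces $\ip{Fa}{Fb}=\ip ab$.

Finally, $X_0*S$ is dense in $X*S$ and $M$ is complete, so $F$ extends to the required embedding.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{onto}]
For $n=0$ the set $Z$ has two points, so $Z=M$. Let $n\geq1$, suppose that $y\in M\setminus Z$, and let $z$ be a point of $Z$ nearest to $y$. By the first variation formula, $\uparrow_z^y\in(\Sigma_zZ)\far$. This is impossible, because $\Sigma_zZ=\Sigma_zM$ by induction.
\end{proof}

\end{document}
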